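\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\eps{\varepsilon}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}

\begin{document}

\title[Simple spectrum of random graph Laplacians]{Simple spectrum of random graph Laplacians at the connectivity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, with high probability, the Laplacian and the normalised Laplacian of the random graph process have simple spectrum at the moment the graph becomes connected, which is the earliest moment possible. We also show that the Laplacian of $G(n,p)$ has simple spectrum with high probability if and only if $n\min\{p,1-p\}-\log n\to\infty$. This was previously known for constant $p$, by work of Christoffersen, Luh, Nguyen and Wang. The proof adapts the greedy and replication arguments of Campos, Jenssen, Michelen and Sahasrabudhe, and shows that the entries of a Laplacian eigenvector almost form a Sidon set.
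\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph on $[n]$ with adjacency matrix $A$ and diagonal degree matrix $D$. Its \emph{Laplacian} is $L=D-A$ and its \emph{normalised Laplacian} is $\cL=D^{-1/2}LD^{-1/2}$, in which an isolated vertex contributes a zero row and column. When do these matrices have \emph{simple spectrum}, that is, no repeated eigenvalue? For both of them the multiplicity of $0$ is the number of components, so $G$ must be connected. If the edges carry generic weights then $L$ meets no other obstruction \cite{PPP}, and it is natural to ask whether the same is true of an unweighted random graph.

For the adjacency matrix, this line of questions began with Babai, who was motivated by the isomorphism test of \cite{BGM}. Tao and Vu \cite{TV} proved his conjecture that $G(n,1/2)$ has simple spectrum with high probability, and Nguyen, Tao and Vu \cite{NTV} gave lower bounds for the gaps. Luh and Vu \cite{LV} treated $p\geq n^{-1+\eps}$ and predicted a threshold of order $(\log n)/n$. Lopatto and Luh \cite{LL} then reached $p\geq(\log n)^{7+\eps}/n$. All of these proofs delete a vertex and use the fact that its neighbourhood is independent of the eigenvectors of the remaining matrix.

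This paper concerns Laplacians, where that independence is lost: the neighbourhood of the deleted vertex is recorded on the diagonal of what remains. Christoffersen, Luh, Nguyen and Wang \cite{CLNW} overcame this difficulty for constant $p$, proving that $L$ has simple spectrum with high probability and estimating its gaps. For sparser graphs, bulk universality is known when $p\geq n^{-1+\eps}$ \cite{HL}, but it does not exclude a repeated eigenvalue. To our knowledge, simplicity has remained open for $L$ whenever $p=o(1)$, and for $\cL$ at every density. We show that at the connectivity threshold nothing else stands in the way.

\begin{theorem}\label{thm:main}
Add the edges of $K_n$ one at a time, in a uniformly random order. With probability $1-o(1)$, both $L$ and $\cL$ have simple spectrum at the first moment at which the graph is connected.
\end{theorem}

This follows from an estimate for $G(n,p)$ that is still useful some way below the threshold. Throughout the paper logarithms are natural, $n$ is large, $\kappa\geq 3/4$ is fixed and, except in Corollary~\ref{cor:threshold},
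\begin{equation}\label{eq:range}
p\leq 1/2 \qquad\text{and}\qquad np(1-p)\geq\kappa\log n .
\end{equation}
All estimates are uniform over this range of $p$.

\begin{theorem}\label{thm:gnp}
Let $G\sim G(n,p)$, where $p$ satisfies \eqref{eq:range}. The probability that $L$ or $\cL$ has a repeated non-zero eigenvalue is at most $n^{1-\kappa\log 4+o(1)}$.
\end{theorem}

Since $\frac34\log 4>1$, the bound always tends to zero. Taking complements, we get the answer for $L$ at all densities.

\begin{corollary}\label{cor:threshold}
The Laplacian of $G(n,p)$ has simple spectrum with probability $1-o(1)$ if and only if $n\min\{p,1-p\}-\log n\to\infty$. For fixed $c\in\R$, the probability tends to $\exp(-e^{-c})$ if $np=\log n+c$, and to $(1+e^{-c})\exp(-e^{-c})$ if $n(1-p)=\log n+c$.
\end{corollary}

Our arguments are algebraic and, unlike those of \cite{CLNW}, give no useful lower bound on the gaps. They rest on a structure theorem for eigenvectors, for which we need some notation. For $\alpha,\beta\in\R$ put $M=A-\alpha D-\beta I$, so that
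\begin{equation}\label{eq:row}
(Mx)_v=\sum_{u\sim v}(x_u-\alpha x_v)-\beta x_v .
\end{equation}
Call $x\in\R^n$ \emph{flat} if it is constant on the non-isolated vertices. Let $\lambda\neq0$. The $\lambda$-eigenspace of $L$ is $\ker M$ for $(\alpha,\beta)=(1,-\lambda)$, and $D^{-1/2}$ embeds the $\lambda$-eigenspace of $\cL$ in $\ker M$ for $(\alpha,\beta)=(1-\lambda,0)$. No non-zero vector obtained in either way is flat, since flat vectors satisfy $Lx=0$.

For a subspace $\cK\subseteq\R^n$ and a set $W\subseteq[n]$, let $\cE_j(\cK,W)$ be the number of $(u_1,\dots,u_{2j})\in W^{2j}$ such that
\begin{equation}\label{eq:balance}
x_{u_1}+\dots+x_{u_j}=x_{u_{j+1}}+\dots+x_{u_{2j}}
\end{equation}
for every $x\in\cK$. We write $\cE_j(x,W)$ when $\cK$ is spanned by $x$. At most $j!\,n^j$ tuples satisfy \eqref{eq:balance} identically, and the next theorem says that there are few others.

\begin{theorem}\label{thm:sidon}
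Fix $j\in\N$ and $\delta>0$, and let $G\sim G(n,p)$. With probability at least $1-n^{1-2\kappa+o(1)}$, the following hold for all $\alpha,\beta\in\R$.
\begin{enumerate}[(i)]
\item No non-flat vector in $\ker M$ takes the same value at more than $\delta n$ vertices.
\item If $\ker M$ contains a non-flat vector, then there is a set $W$ with $|W|\geq(1-\delta)n$ and $\cE_j(\ker M,W)\leq 2\,j!\,n^j$.
\end{enumerate}
\end{theorem}

The idea behind Theorem~\ref{thm:sidon} comes from the work of Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS} on singularity of random symmetric matrices. They use a greedy algorithm to describe a vector of concentration $\rho$ at a cost of about $1/\rho$ per coordinate. Each row of the matrix repays a factor $\rho$, and a \emph{replication} inequality, which they derive from the Cauchy--Davenport theorem, tips the balance. In the same way we extract relations \eqref{eq:balance} greedily, until the remaining coordinates are no more concentrated than the relations were cheap. Replication then gains a factor $(\log n)^{-1/2}$ per row, which beats all losses of size $e^{O(n)}$. Counting vectors through short relations goes back to Ferber, Jain, Luh and Samotij \cite{FJLS}, building on Hal\'asz \cite{Hal}.

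The argument of \cite{CJMS} takes place modulo a prime and describes the whole vector. We have to work over $\R$, with an unknown eigenvalue, and only a small part of our vector is structured. So we let the equation $Mx=0$ determine the rest: each relation makes one row of $M$ redundant, and the edges among the redundant rows are still random.

\subsection{Discussion of proof}

Suppose that $\ker M$ contains a plane. For any two vertices $a,b$, this plane contains a vector $x\neq 0$ with $x_a=x_b$. Such a vector can be found in the graph obtained by merging $a$ and $b$, and that graph does not know how the neighbours of the merged vertex were shared between $a$ and $b$. Resampling two neighbourhoods in this way goes back to Cook \cite{Cook}, and versions of it are used for Laplacians in \cite{NW,CLNW}. At the connectivity threshold there are only about $2^{2\log n}=n^{\log 4}$ ways to share the neighbours, and we have to pay for $n$ eigenvalues. We therefore need the subset sums of $x$ over these particular neighbours to be almost all distinct.

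To treat all densities together, mark each edge of $G$ independently with probability $p'/p$, where $p'=\kappa\log n/(n(1-p))$. Let $B_{ab}$ be the set of vertices $u\notin\{a,b\}$ that are joined to exactly one of $a$ and $b$, the joining edge being marked. Each $u$ lies in $B_{ab}$ with probability $2\kappa(\log n)/n$.

Fix $\eps\in(0,1/10)$. We say that $x$ is \emph{free} on a set $B$ if the vectors $f\in\{-1,0,1\}^B$ with $\sum_{u\in B}f_ux_u=0$ span a space of dimension at most $\eps\log n$. Let $\cF_{ab}$ be the event that $|B_{ab}|\geq(2\kappa-\eps)\log n$ and that, for some $(\alpha,\beta)$ with $\alpha=1$ or $\beta=0$, there are $x,x'\in\ker M$ such that
\[
x_a=x_b,\qquad x'_a\neq x'_b,\qquad x\text{ is free on }B_{ab}.
\]

\begin{lemma}\label{lem:split}
For all $a\neq b$ we have $\PP(\cF_{ab})\leq n^{1-\kappa\log4+2\eps}$.
\end{lemma}

Theorem~\ref{thm:gnp} is then a consequence of the following statement.

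\begin{theorem}\label{thm:pairs}
With probability at least $1-n^{1-2\kappa+o(1)}$, if $L$ or $\cL$ has a repeated non-zero eigenvalue then $\cF_{ab}$ holds for at least a quarter of the pairs $\{a,b\}$.
\end{theorem}

The difficulty here is that $x$ changes with the pair, so different pairs give relations for different vectors of the plane. A short piece of linear algebra (Lemma~\ref{lem:pencil}) combines them into $\Omega(n)$ relations for a single vector. These can be described in $n^{O(n)}$ ways, apart from $O(n/\log n)$ real parameters. By Theorem~\ref{thm:sidon} each redundant row repays $n^{-j}$, where $j$ is as large as we wish.

We prove Theorem~\ref{thm:sidon} in Section~\ref{sec:sidon} and the other results in Section~\ref{sec:main}. Two auxiliary lemmas are left to Section~\ref{sec:aux}.

\section{Proof of Theorem~\ref{thm:sidon}}\label{sec:sidon}

We begin with the two lemmas whose proofs are postponed. The first lists standard properties of $G(n,p)$; compare \cite{CV}. We write $\R^S$ for the space of vectors supported on $S$.

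\begin{lemma}\label{lem:typical}
For each $\gamma>0$ there is $C_0$ such that, for every fixed $C$, the following hold with probability at least $1-n^{1-2\kappa+o(1)}$.
\begin{enumerate}[(a)]
\item If $|S|\leq n/3$, then the kernel of the submatrix $A_{S^c\times S}$ has dimension at most $\gamma n$.
\item If $p|U|\geq C_0$, then all but $\gamma n$ of the vertices outside $U$ have between $p|U|/2$ and $2|U|/3$ neighbours in $U$.
\item If $p|T|\leq C$, then some vertex outside $T$ has no neighbour in $T$. If moreover $T$ contains a non-isolated vertex, then some vertex outside $T$ has exactly one neighbour in $T$.
\end{enumerate}
\end{lemma}

The second is the replication inequality. It is a case of an inequality of Kesten \cite{Kes}, and the counterpart of the main Fourier lemma of \cite{CJMS}.

\begin{lemma}\label{lem:rep}
Let $Y_1,\dots,Y_k$ be independent copies of a finitely supported real random variable $Y$ with $\max_w\PP(Y=w)\leq\sigma\leq1/2$. Then
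\[
\max_w\PP(Y_1+\dots+Y_k=w)=O\big(\sigma/\sqrt k\big).
\]
\end{lemma}

We next show that relations make rows redundant. It is important that these rows can be found away from the support of the relations.

\begin{lemma}\label{lem:redundant}
Suppose that $G$ satisfies Lemma~\ref{lem:typical}(a). Let $\alpha,\beta\in\R$, let $|S|\leq n/3$ and let $\cR\subseteq\R^S$ be a subspace. Then there is $Z_0\subseteq S^c$ with $|Z_0|\geq\dim\cR-\gamma n$ such that
\[
x\perp\cR\ \text{ and }\ (Mx)_u=0\text{ for all }u\notin Z_0\qquad\Longrightarrow\qquad Mx=0 .
\]
\end{lemma}

\begin{proof}
The space $\mathcal{Y}=\{y:My\in\cR\}$ has dimension at least $\dim\cR$. If $y\in\mathcal{Y}$ vanishes on $S^c$, then $A_{S^c\times S}\,y_S=(My)_{S^c}=0$. Hence the restriction of $\mathcal{Y}$ to $S^c$ has dimension at least $\dim\cR-\gamma n$, and there is a set $Z_0\subseteq S^c$ of at least this size such that $\mathcal{Y}$ restricts onto $\R^{Z_0}$. Given $v\in Z_0$, choose $y\in\mathcal{Y}$ that agrees with the basis vector $e_v$ on $Z_0$. For $x$ as in the statement, $(Mx)_v=\langle y,Mx\rangle=\langle My,x\rangle=0$.
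\end{proof}

A \emph{system} with $d\geq2$ parameters is a list of at most $2n$ homogeneous linear equations in unknowns $(x,y)\in\R^n\times\R^n$, whose coefficients are affine functions of $z\in\R^d$. The first two coordinates of $z$ are always the numbers $\alpha,\beta$ that define $M$. The unknown $y$ and the other parameters will not be needed until Section~\ref{sec:main}. Given a system and a set $Z\subseteq[n]$, define
\[
\cK(z)=\big\{x:\ (Mx)_u=0\text{ for all }u\notin Z,\text{ and }(x,y)\text{ solves the system for some }y\big\}.
\]
By \eqref{eq:row}, \emph{this space does not depend on the edges inside $Z$}. The following lemma lets us take a union bound over $z$.

\begin{lemma}\label{lem:patterns}
Fix $G$, $Z$ and a system with $d$ parameters. Let $f_1(z),\dots,f_N(z)$ be linear forms on $\R^n$ whose coefficients are affine in $z$. As $z$ ranges over $\R^d$, the \emph{pattern} $\{i: f_i(z)\text{ vanishes on }\cK(z)\}$ takes at most $8^n(5nN+1)^d$ values.
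\end{lemma}

\begin{proof}
We use the theorem of R\'onyai, Babai and Ganapathy \cite{RBG}: for $N$ real polynomials of degree at most $\Delta$ in $d$ variables, the set of those that vanish at a point takes at most $\binom{N\Delta+d}{d}\leq(N\Delta+1)^d$ values.

The equations for $(x,y)$ that define $\cK(z)$ form a matrix with at most $3n$ rows and $2n$ columns, and $f_i(z)$ vanishes on $\cK(z)$ exactly when $(f_i(z),0)$ lies in its row space. Choose which rows form a basis, in at most $8^n$ ways. The condition is then that the Gram determinant of these rows and $(f_i(z),0)$ is zero. This determinant is a polynomial in $z$ of degree at most $2(2n+1)\leq 5n$.
\end{proof}

Given finitely many linear forms and a real subspace $\cK$, some $x\in\cK$ is a zero of only those forms that vanish on all of $\cK$. We call such a vector \emph{generic}. We can now estimate the probability that the redundant rows are satisfied.

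\begin{lemma}\label{lem:block}
Fix $j\in\N$. Let $1\leq k\leq\log n$ and $\sigma>0$, and suppose that $k=1$ or $\sigma\leq 9^{-j}/2$. Fix a system with $d$ parameters, a set $Z$, and disjoint sets $U,V\subseteq Z$ with $|U|\geq n/\log n$. Let $\cA(U,V)$ be the event that each $v\in V$ has between $2jk$ and $2|U|/3$ neighbours in $U$ and that, for some $z$,
\[
\text{the rows of $M$ indexed by $V$ vanish on $\cK(z)$},\qquad \cE_j(\cK(z),U)\leq\sigma|U|^{2j}.
\]
Conditionally on any outcome of the edges not between $U$ and $V$,
\[
\PP\big(\cA(U,V)\big)\leq e^{O_j(n)}\,n^{(2jk+3)d}\,\big(\sigma/\sqrt k\big)^{|V|}.
\]
\end{lemma}

\begin{proof}
Put $t=2jk$. Condition also on the number of neighbours that each $v\in V$ has in $U$, which we may assume is in the stated range. Order these neighbours at random and reveal all but the first $t$. The hidden tuples $X_v$ are independent, and $X_v$ is a uniform $t$-tuple of distinct elements of a known set $U_v\subseteq U$ with $|U_v|\geq|U|/3$. The spaces $\cK(z)$ are already determined, and row $v$ of $M$ is the form
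\[
x\mapsto \sum_{u\in X_v}x_u+g_v(z)\cdot x
\]
for some known $g_v$.

Apply Lemma~\ref{lem:patterns} to these forms, for all $v$ and all values of $X_v$, together with the forms defining \eqref{eq:balance}. There are at most $2n^{t+1}$ forms, and so at most $8^nn^{(t+3)d}$ patterns. For each pattern fix a point $z^*$ that realises it and a generic $x^*\in\cK(z^*)$. If $\cA(U,V)$ holds then, for one of these patterns, we have $\cE_j(x^*,U)\leq\sigma|U|^{2j}$ and
\begin{equation}\label{eq:hit}
\sum_{u\in X_v}x^*_u=-g_v(z^*)\cdot x^*\qquad\text{for all }v\in V .
\end{equation}

Since $t^2=o(|U|)$, replacing $X_v$ by $t$ independent uniform elements of $U_v$ costs at most a factor $2$ in probability. The sum in \eqref{eq:hit} then consists of $k$ independent blocks of $2j$ terms. By Cauchy--Schwarz, at most $\cE_j(x^*,U)$ tuples in $U^{2j}$ have any given sum, so a block takes each value with probability at most $9^j\sigma$. By Lemma~\ref{lem:rep}, which is not needed if $k=1$, each of the independent events in \eqref{eq:hit} has probability $O_j(\sigma/\sqrt k)$.
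\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sidon}(i)]
We may assume that $\delta\leq1/4$. Put $\eta=\delta/200$, and suppose that $G$ satisfies Lemma~\ref{lem:typical} with $\gamma=\delta/10$ and a large constant $C=C(\delta)$. Let $\psi\in\ker M$ be non-flat and constant on a set $S$ of size $\lceil\delta n\rceil$. Lemma~\ref{lem:redundant}, applied to the span of the vectors $e_u-e_{u'}$ with $u,u'\in S$, gives a set $Z_0$ of size at least $\delta n/2$.

\emph{Case 1: $\psi$ takes each value at most $\eta n$ times on $Z_0$.} Put $k=\lfloor\delta(\log n)/50\rfloor$. By Lemma~\ref{lem:typical}(b) there are disjoint $U,V\subseteq Z_0$ of size $\lceil\delta n/8\rceil$ such that each $v\in V$ has between $2k$ and $2|U|/3$ neighbours in $U$. Take $Z=U\cup V$ and the system saying that $x$ is constant on $S$. Then $\psi\in\cK(z)\subseteq\ker M$ and $\cE_1(\psi,U)\leq\eta n|U|\leq|U|^2/25$, so $\cA(U,V)$ holds with $j=1$ and $\sigma=1/25$. Summing the bound of Lemma~\ref{lem:block} over $S,U,V$, we see that this case has probability at most $e^{O(n)}k^{-\delta n/16}\leq e^{-n}$.

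\emph{Case 2: $\psi$ takes some value $c$ more than $\eta n$ times on $Z_0$.} Let $Z$ consist of $2\lfloor\eta n/4\rfloor$ of these vertices, divided into pairs of consecutive elements. Put $T=\{u\notin Z:\psi_u\neq\alpha c\}$. We claim that $p|T|>C$. If $\alpha c\neq c$, this holds because $|T|\geq\eta n/2$. If $\alpha c=c$, then $T=\{u:\psi_u\neq c\}$, and for $v\notin T$ equation \eqref{eq:row} reads
\[
\sum_{u\in T,\ u\sim v}(\psi_u-c)=\beta c .
\]
If we had $p|T|\leq C$, then Lemma~\ref{lem:typical}(c) would show first that $\beta c=0$ and then that every vertex of $T$ is isolated. This is impossible, since $\psi$ is not flat.

Take the system saying that $x$ is constant on $S$ and that $x_a=x_b$ for each pair $\{a,b\}$. Again $\psi\in\cK(z)\subseteq\ker M$. So for some $z$,
\begin{equation}\label{eq:case2}
\begin{gathered}
\text{the rows of $M$ indexed by $Z$ vanish on $\cK(z)$,}\\
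\text{and no form $x_u-\alpha x_a$ with $u\in T$ and $a\in Z$ does.}
\end{gathered}
\end{equation}

We bound the probability of \eqref{eq:case2} for fixed $S,Z,T$. For a pair $\{a,b\}$, let $T_{ab}$ be the set of vertices of $T$ joined to exactly one of $a,b$. The sizes $|T_{ab}|$ are independent binomial variables of mean at least $C$. By Chernoff's bound, outside an event of probability $2^ne^{-C|Z|/32}$, at least $|Z|/4$ pairs have $|T_{ab}|\geq C/2$.

Reveal everything except, for each pair, the subset $X_a\subseteq T_{ab}$ that is joined to $a$. These subsets are uniform and independent. They do not affect $\cK(z)$, because the system forces $x_a=x_b$, and row $a$ of $M$ depends only on $X_a$. Apply Lemma~\ref{lem:patterns} to all possible values of these rows and to the forms $x_u-\alpha x_a$. There are at most $n2^n+n^2$ forms, and so at most $64^n$ patterns. For a pattern compatible with \eqref{eq:case2}, choose $z^*=(\alpha^*,\beta^*)$ realising it and a generic $x^*\in\cK(z^*)$. Row $a$ then prescribes the value of $\sum_{u\in X_a}(x^*_u-\alpha^*x^*_a)$, in which no term is zero. By Erd\H{o}s's Littlewood--Offord inequality \cite{Erd}, this value is taken with probability at most $|T_{ab}|^{-1/2}$. Summing over $S,Z,T$, we find that Case 2 has probability at most
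\[
8^n\Big(2^ne^{-C|Z|/32}+64^n(2/C)^{|Z|/8}\Big)\leq e^{-n},
\]
provided that $C$ is large enough.
\end{proof}

For part (ii), the cost of the relations has to match the gain from the rows up to a factor $e^{O(n)}$. We cannot afford to give up a linear number of rows, so we arrange the redundant rows in three layers.

\begin{proof}[Proof of Theorem~\ref{thm:sidon}(ii)]
Again assume that $\delta\leq1/4$. Put
\[
r=\lfloor\delta n/(2j)\rfloor,\qquad \eta=\delta/(100j^2),\qquad \delta'=(\eta/3)^{2j}/2 .
\]
Let $\cB$ be the set of graphs that satisfy Lemma~\ref{lem:typical}(a) and (b) with $\gamma=\eta$, satisfy part (i) with $\delta'$ in place of $\delta$, and violate part (ii). It is enough to show that $\PP(\cB)\leq e^{-n}$. For each $G\in\cB$, fix $(\alpha,\beta)$ for which (ii) fails.

\emph{The greedy algorithm.} For $\tau=(u_1,\dots,u_{2j})$ let $f_\tau=\sum_{i\leq j}e_{u_i}-\sum_{i>j}e_{u_i}$. Take $r$ infinite lists of independent uniform elements of $[n]^{2j}$, independent of $G$. Start with $W_0=[n]$. At step $i\leq r$, let $\tau_i$ be the first tuple in the $i$th list such that
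\[
\tau_i\in W_{i-1}^{2j},\qquad f_{\tau_i}\neq0,\qquad f_{\tau_i}\perp\ker M,
\]
and delete its entries from $W_{i-1}$ to obtain $W_i$. Write $\rho_i=n^{-2j}\cE_j(\ker M,W_i)$ and $\rho=\rho_r$, so that $\rho_0\geq\dots\geq\rho_r=\rho$.

Since $|W_i|\geq(1-\delta)n$ and (ii) fails, we have $\rho_i>2\,j!\,n^{-j}$. At step $i$, therefore, a proportion at least $\rho_{i-1}/2$ of all tuples is eligible. With conditional probability at least $1/2$, the tuple $\tau_i$ is among the first $\lceil2/\rho_{i-1}\rceil\leq3/\rho$ entries of its list. By averaging, we may \emph{fix} the lists so that this happens at every step for a set of graphs $\cB'\subseteq\cB$ with $\PP(\cB')\geq2^{-r}\PP(\cB)$. Note also that $n^{-j}\leq\rho\leq\delta'$, where the upper bound comes from part (i), applied to a non-flat vector of $\ker M$.

\emph{The three layers.} Let $G\in\cB'$. The vectors $f_{\tau_i}$ are non-zero and have disjoint supports outside $W_r$. Lemma~\ref{lem:redundant}, applied to their span, gives $Z_0\subseteq W_r$ with $|Z_0|\geq r-\eta n$. Let $C_1=2\max\{C_0,4j\}$ and $k=\lfloor\eta(\log n)/(6j)\rfloor$. Using Lemma~\ref{lem:typical}(b) twice, choose disjoint $U_0,U_1,U_2\subseteq Z_0$ with
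\[
|U_0|=\lceil C_1n/\log n\rceil,\qquad|U_1|=\lceil\eta n\rceil,\qquad|U_2|=\lceil\delta n/(4j)\rceil,
\]
such that each vertex of $U_1$ has between $2j$ and $2|U_0|/3$ neighbours in $U_0$, and each vertex of $U_2$ has between $2jk$ and $2|U_1|/3$ neighbours in $U_1$. Put $Z=U_0\cup U_1\cup U_2$.

The space $\{x:(Mx)_u=0\text{ for all }u\notin Z\}$ contains $\ker M$ with codimension at most $|Z|$. The $r$ equations $\langle f_{\tau_i},x\rangle=0$ cut it down to exactly $\ker M$, so at most $|Z|$ of them are enough to do this. Take these as our system, so that $\cK(z)=\ker M$. Since $Z\subseteq W_r$, two events of Lemma~\ref{lem:block} hold: $\cA(U_0,U_1)$, with $1$ in place of $k$ and $\sigma=\rho(\log n)^{2j}$, and $\cA(U_1,U_2)$, with the above $k$ and $\sigma=\rho\eta^{-2j}\leq9^{-j}/2$.

\emph{The union bound.} There are at most $n^{2j}4^n$ choices for $\rho,U_0,U_1,U_2$. Because the lists are fixed, there are then at most $2^r(3/\rho)^{|Z|}$ choices for the system. The event $\cA(U_1,U_2)$ does not depend on the edges between $U_0$ and $U_1$, so the two bounds from Lemma~\ref{lem:block} may be multiplied. Taking $d=2$, we obtain
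\begin{align*}
\PP(\cB')&\leq e^{O(n)}\max_{\rho\geq n^{-j}}\ \rho^{-|Z|}\big(\rho(\log n)^{2j}\big)^{|U_1|}\big(\rho/\sqrt{\log n}\big)^{|U_2|}\\
&\leq e^{O(n)}\,n^{j|U_0|}\,(\log n)^{2j|U_1|-|U_2|/2}.
\end{align*}
Here $n^{j|U_0|}=e^{O(n)}$ and $2j|U_1|-|U_2|/2\leq-\delta n/(10j)$. Thus $\PP(\cB)\leq2^r\,\PP(\cB')\leq e^{-n}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first prove the two statements from the discussion in the introduction.

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Reveal the marked graph, except for the subset $X$ of $B=B_{ab}$ that is joined to $a$. Then $X$ is a uniform subset of $B$, and we may assume that $|B|\geq(2\kappa-\eps)\log n$. On the hyperplane $H=\{x:x_a=x_b\}$, the bilinear forms of $A$ and $D$ do not depend on $X$. Hence neither does
\[
\cN(\alpha,\beta)=\{x\in H:\langle Mx,y\rangle=0\text{ for all }y\in H\}.
\]

Call $(\alpha,\beta)$ \emph{relevant} if $\alpha=1$ or $\beta=0$, and $\cN(\alpha,\beta)$ contains a vector that is free on $B$. Such a vector is not identically zero on $B$. If $\alpha=1$, then $-\beta$ is an eigenvalue of the form of $L$ on $H$. If $\beta=0$, then $\alpha$ is an eigenvalue of the form of $A$ relative to that of $D$, on the quotient of $H$ by the vectors supported on isolated vertices; on this quotient the form of $D$ is positive definite. So there are at most $2n$ relevant points. For each of them fix $x^*\in\cN(\alpha,\beta)$ that is free on $B$.

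Suppose that $\cF_{ab}$ holds, with witnesses $\alpha,\beta,x,x'$. Then $x\in\cN(\alpha,\beta)$, so $(\alpha,\beta)$ is relevant. The corresponding $x^*$ satisfies $Mx^*=t(e_a-e_b)$ for some $t\in\R$. Taking the inner product with $x'\in\ker M$ gives $t=0$. In particular $(Mx^*)_a=0$, which by \eqref{eq:row} prescribes the value of $\sum_{u\in X}(x^*_u-\alpha x^*_a)$.

Two solutions $X$ of the same size differ by a vector of $\{-1,0,1\}^B$ orthogonal to $x^*$. The solutions of a given size therefore lie in an affine space of dimension at most $\eps\log n$, which contains at most $2^{\eps\log n}$ points of $\{0,1\}^B$. The conditional probability of $\cF_{ab}$ is thus at most
\[
2n(|B|+1)2^{\eps\log n-|B|}\leq n^{1-\kappa\log4+2\eps}.\qedhere
\]
\end{proof}

The next lemma turns relations for several vectors of a plane into relations for one of them.

\begin{lemma}\label{lem:pencil}
Let $R_1,\dots,R_s$ be subspaces of $\R^N$, let $\theta_1,\dots,\theta_s$ be distinct real numbers, and put
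\[
\cQ=\Big\{\sum_i\theta_if_i\ :\ f_i\in R_i,\ \sum_if_i=0\Big\}.
\]
Then $\dim\cQ\geq\frac1s\big(\sum_i\dim R_i-N\big)$. Moreover, if $\theta_ix+y\perp R_i$ for all $i$, then $x\perp\cQ$.
\end{lemma}

\begin{proof}
The rule $\sum f_i\mapsto\sum\theta_if_i+\cQ$ gives a well-defined linear map from $\sum R_i$ to $\R^N/\cQ$. Lift and extend it to a linear map $\Phi:\R^N\to\R^N$. Since $\Phi-\theta_iI$ maps $R_i$ into $\cQ$, the $\theta_i$-eigenspace of $\Phi$ has dimension at least $\dim R_i-\dim\cQ$. The dimensions of these eigenspaces add up to at most $N$, which proves the first claim. For the second, $\langle\sum\theta_if_i,x\rangle=-\langle\sum f_i,y\rangle=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
We use the constants
\[
\Lambda=20\kappa,\qquad q=\lceil8\Lambda/\eps\rceil+1,\qquad s=\Big\lceil\tfrac12\tbinom q2\Big\rceil,\qquad\nu=\frac{\eps}{40q^2\Lambda},\qquad c_1=\frac{\eps\nu}{5q\Lambda},
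\]
and $\delta=\min\{c_1,q^{-4}\}/10$. An integer $j$, depending only on $\kappa$ and $\eps$, is chosen at the end. We assume that $G$ satisfies Theorem~\ref{thm:sidon} for $j$ and $\delta$, and Lemma~\ref{lem:typical}(a) and (b) for $\gamma=c_1/10$.

We make two further assumptions about the marks. The first is that every vertex has at most $\Lambda\log n$ marked edges. As $np'\leq2\kappa\log n$, this fails with probability at most $n(e/10)^{\Lambda\log n}\leq n^{1-2\kappa}$. The second is that at most $1\%$ of the pairs are \emph{small}, meaning that $|B_{ab}|<(2\kappa-\eps)\log n$. To justify it, put $\zeta=\min\{\eps/(8\kappa),10^{-3}\}$ and divide the pairs into at most $n$ matchings. Given $\lceil\zeta n\rceil$ pairs of one matching, count only those elements of each $B_{ab}$ that lie outside all these pairs. The counts are independent binomial variables of mean at least $(2\kappa-\eps/2-o(1))\log n$, so the pairs are all small with probability $n^{-\Omega(n)}$. A union bound over at most $n2^n$ choices shows that, with probability at least $1-e^{-n}$, there are at most $\zeta n^2$ small pairs.

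Suppose now that $L$ or $\cL$ has a repeated non-zero eigenvalue, and that $\cF_{ab}$ holds for fewer than a quarter of the pairs. For the corresponding $(\alpha,\beta)$, the space $\ker M$ has dimension at least $2$ modulo flat vectors. Let $\psi\in\ker M$ be non-flat and generic for the forms defining \eqref{eq:balance}, and let $\psi'\in\ker M$ be independent of $\psi$ modulo flat vectors. If $\psi_a\neq\psi_b$, there is a unique real number $\theta_{ab}$ for which
\[
\psi^{ab}=\theta_{ab}\psi+\psi'
\]
takes the same value at $a$ and $b$. This vector is not flat. Call $\{a,b\}$ \emph{rich} if $\psi_a\neq\psi_b$ and $\psi^{ab}$ is not free on $B_{ab}$. A pair with $\psi_a\neq\psi_b$ that is neither rich nor small satisfies $\cF_{ab}$, with $x=\psi^{ab}$ and $x'=\psi$. By Theorem~\ref{thm:sidon}(i), at most $1\%$ of the pairs have $\psi_a=\psi_b$. So at least $70\%$ of the pairs are rich.

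\emph{Finding a group of rich pairs.} Let $S$ be any set with $|S|\leq\nu n$. Call a vertex \emph{heavy} if it has more than $\eps(\log n)/(4q)$ marked edges to $S$. There are at most $4q\Lambda\nu n/\eps=n/(10q)$ heavy vertices. Choose $a_1,\dots,a_q\in[n]$ independently and uniformly.

Each pair $\{a_i,a_{i'}\}$ is rich with probability at least $2/3$, so with probability at least $1/3$ at least $s$ of these pairs are rich. Some $a_i$ is heavy with probability at most $1/10$. Finally, consider two different index pairs $\{i,i'\}$ and $\{l,l'\}$, where $l\notin\{i,i'\}$. If they give the same value of $\theta$, then $\psi^{a_ia_{i'}}$ takes the same value at $a_l$ and $a_{l'}$. Given all the vertices except $a_l$, this has probability at most $\delta$, by Theorem~\ref{thm:sidon}(i). So some two index pairs give the same $\theta$ with probability at most $q^4\delta\leq1/10$. It follows that there is a \emph{group} $a_1,\dots,a_q$ with no heavy vertex that contains $s$ rich pairs with distinct values of $\theta$.

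Let $S'$ be the set of vertices joined to this group by marked edges. Then $|S'|\leq q\Lambda\log n$ and $|S'\cap S|\leq(\eps/4)\log n$. For each of the $s$ rich pairs, choose $h=\lceil\eps\log n\rceil$ independent vectors $f\in\{-1,0,1\}^{S'}$ orthogonal to $\psi^{ab}$, and write down the equations
\begin{equation}\label{eq:group}
\langle f,\theta x+y\rangle=0,
\end{equation}
with one new parameter $\theta$ for each pair. When these parameters take the values $\theta_{ab}$, the equations are solved by $(x,y)=(\psi,\psi')$. For these values Lemma~\ref{lem:pencil} gives a space $\cQ\subseteq\R^{S'}$, orthogonal to $x$ for every solution $(x,y)$, with
\[
\dim\cQ\geq h-\frac{q\Lambda\log n}{s}\geq\frac\eps2\log n,\qquad\dim(\cQ\cap\R^S)\leq\frac\eps4\log n .
\]

\emph{Collecting the relations.} Starting from $S=\emptyset$, choose $g=\lfloor\nu n/(q\Lambda\log n)\rfloor$ groups in turn, each time adding $S'$ to $S$. We have $|S|\leq\nu n$ throughout. The sum $\cR\subseteq\R^S$ of the spaces $\cQ$ has dimension at least $(\eps/4)g\log n\geq c_1n$.

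The $gsh\leq n$ equations \eqref{eq:group} form a system with $d=2+gs=O(n/\log n)$ parameters. The equations of one group are specified by $S'$ and by $sh$ vectors in $\{-1,0,1\}^{S'}$, for which there are $\exp(O(\log^2n))$ possibilities. Hence the system belongs to a fixed family of at most $n^{C_2n}$ systems, where $C_2$ depends on $\kappa$ and $\eps$ \emph{but not on $j$}.

Let $Z_0$ be given by Lemma~\ref{lem:redundant} for $\cR$, and let $W$ be given by Theorem~\ref{thm:sidon}(ii). Then $|Z_0\cap W|\geq4c_1n/5$. By Lemma~\ref{lem:typical}(b) there are disjoint $U,V\subseteq Z_0\cap W$ of size $\lceil c_1n/4\rceil$ such that each $v\in V$ has between $2j$ and $2|U|/3$ neighbours in $U$. Take $Z=U\cup V$, and let $z$ consist of $\alpha$, $\beta$ and the numbers $\theta_{ab}$. Then $\psi\in\cK(z)\subseteq\ker M$. Since $\psi$ is generic,
\[
\cE_j(\cK(z),U)\leq\cE_j(\psi,W)=\cE_j(\ker M,W)\leq2\,j!\,n^j .
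\]
So the event $\cA(U,V)$ of Lemma~\ref{lem:block} holds with $k=1$ and $\sigma=O_j(n^{-j})$. The probability that this happens for some $U$, $V$ and some system in the family is at most
\[
4^n\,n^{C_2n}\,e^{O_j(n)}\,n^{(2j+3)d}\,n^{-jc_1n/4}=e^{O_j(n)}\,n^{(C_2-jc_1/4)n}.
\]
This is at most $e^{-n}$ if we choose $j>4(C_2+1)/c_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gnp}]
By Theorem~\ref{thm:pairs}, Lemma~\ref{lem:split} and Markov's inequality, the probability in question is at most $n^{1-2\kappa+o(1)}+4n^{1-\kappa\log4+2\eps}$. Now note that $\log4<2$ and that $\eps$ can be taken arbitrarily small.
\end{proof}

We use two classical facts, both of which can be found in \cite{Bol}. If $np=\log n+c$, then the number of components of $G(n,p)$, minus one, converges in distribution to a Poisson variable of mean $e^{-c}$. With high probability, the random graph process becomes connected exactly when it loses its last isolated vertex.

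\begin{proof}[Proof of Theorem~\ref{thm:main}]
Give the edges of $K_n$ independent uniform labels in $[0,1]$, and let $G_p$ consist of the edges with label at most $p$. Let $\tau$ be the first $p$ for which $G_p$ is connected, and put $p_\pm=(\log n\pm\log\log n)/n$. With high probability $\tau\in[p_-,p_+]$ and the edge with label $\tau$ is pendant in $G_\tau$.

Let $\cB$ be the set of graphs for which $L$ or $\cL$ has a repeated non-zero eigenvalue, and let $\ell(G)$ be the number of vertices of degree one. Summing over the last edge and integrating over its label, we get
\[
\PP(G_\tau\in\cB)\leq o(1)+\int_{p_-}^{p_+}\E\big[\ell(G_p)\,\mathbf 1(G_p\in\cB)\big]\,\frac{dp}{p}.
\]
For $p\in[p_-,p_+]$ a direct calculation gives $\E\,\ell(G_p)^2=O(\log^4n)$, and Theorem~\ref{thm:gnp} with $\kappa=9/10$ gives $\PP(G_p\in\cB)\leq n^{-1/5}$. By Cauchy--Schwarz the integral is $o(1)$. Since $G_\tau$ is connected, its eigenvalue $0$ is simple too.
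\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Let $p\leq1/2$. If $np\leq0.9\log n$, then with high probability $G$ has at least three components. Otherwise Theorem~\ref{thm:gnp} applies, and with high probability $L$ has simple spectrum exactly when $G$ is connected.

Now let $p>1/2$, so that $G$ is connected with high probability. On the space of vectors with sum zero we have $L(G)=nI-L(\overline G)$, where $\overline G\sim G(n,1-p)$ is the complement. So, by the same reasoning, with high probability $L(G)$ has simple spectrum exactly when $\overline G$ has at most two components. The Poisson law for the number of components finishes the proof.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:typical} and~\ref{lem:rep}}\label{sec:aux}

It remains to prove the two lemmas stated at the start of Section~\ref{sec:sidon}.

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
(a) A vector of independent Bernoulli$(p)$ entries is orthogonal to a given $k$-dimensional space with probability at most $(1-p)^k$, because $k$ of its entries are then determined by the others. This is Odlyzko's argument \cite{Odl}. Fix $S$ and reveal the rows of $A_{S^c\times S}$ in turn. If the final kernel has dimension more than $\gamma n$, then at least $|S^c|-|S|\geq n/3$ rows were orthogonal to the kernel of the previous rows. Summing over $S$ and over the positions of these rows bounds the probability by $4^n\exp(-\gamma pn^2/3)\leq e^{-n}$.

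(b) For fixed $U$, the vertices outside $U$ violate the conclusion independently, each with probability at most $2e^{-C_0/27}$. So (b) fails with probability at most $4^n(2e^{-C_0/27})^{\gamma n}$, which is at most $e^{-n}$ for large $C_0$.

(c) Write $t=|T|\leq C/p=o(n)$. There are $e^{o(n)}$ such sets, and each outside vertex has no neighbour in $T$ with probability at least $e^{-2C}$. Hence the first assertion fails with probability $e^{-\Omega(n)}$.

Call $T$ \emph{closed} if no outside vertex has exactly one neighbour in it. We must show that closed sets consist of isolated vertices. The probability that none of $n-2t$ given outside vertices has exactly one neighbour in $T$ is at most
\begin{equation}\label{eq:closed}
\exp\big(-(n-2t)\,pt\,e^{-2pt}\big).
\end{equation}
If $np\geq C'\log n$, for a large constant $C'=C'(C,\kappa)$, then summing \eqref{eq:closed} over all non-empty $T$ gives at most $n^{-2\kappa}$. So suppose that $np<C'\log n$. For $t\geq n/\log^2n$ we have $\binom nt\leq(e\log^2n)^t$, while \eqref{eq:closed} is $n^{-\Omega(t)}$, so these sets contribute at most $n^{-2\kappa}$. For $t<n/\log^2n$ we have $pt=o(1)$, and \eqref{eq:closed} is at most $n^{-(\kappa-o(1))t}$.

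Join two vertices of a closed set if they are adjacent or have a common neighbour. Each component of the resulting graph is again closed, and a non-isolated vertex is not closed by itself. So it suffices to exclude closed sets $T$ with $2\leq t<n/\log^2n$ such that $T$, together with some $w<t$ further vertices, spans a tree in $G$. The expected number of such trees is at most
\[
\binom nt\binom nw(t+w)^{t+w-2}p^{t+w-1}\leq n(2enp)^{2t}.
\]
The event in \eqref{eq:closed}, for vertices outside the tree, is independent of the edges of the tree. The total probability is therefore at most
\[
\sum_{t\geq2}t\,n\,(2enp)^{2t}\,n^{-(\kappa-o(1))t}\leq n^{1-2\kappa+o(1)}.\qedhere
\]
\end{proof}

Our proof of the replication inequality follows the level-set argument of \cite{CJMS}.

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
We may assume that $k\geq2$. The support of $Y$ generates a free abelian group. For every large prime $m$, this group has a homomorphism to $\Z_m$ that is injective on the support. Applying it can only increase the largest atom of the sum, so we may regard $Y$ as taking values in $\Z_m$. Let $Y'$ be an independent copy of $Y$, and put
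\[
\phi(\xi)=\E\,e^{2\pi i\xi Y/m},\qquad h(\xi)^2=1-|\phi(\xi)|^2=\tfrac12\,\E\,\big|e^{2\pi i\xi(Y-Y')/m}-1\big|^2,
\]
with $h\geq0$. By Minkowski's inequality, $h(\xi+\xi')\leq h(\xi)+h(\xi')$. By Parseval's identity, $\E_\xi|\phi(\xi)|^2\leq\sigma$, where $\xi$ is uniform in $\Z_m$.

Let $B_s=\{\xi:h(\xi)\leq s\}$. Then $|B_{1/2}|\leq4\sigma m/3<m$. For $0<s\leq1/2$, the sum of $\lfloor1/(2s)\rfloor\geq1/(4s)$ copies of $B_s$ lies in $B_{1/2}$, so the Cauchy--Davenport theorem gives $|B_s|\leq6\sigma sm+1$. On $B_{1/2}$ we use $|\phi|^k\leq e^{-kh^2/2}$, and elsewhere we use $|\phi|^k\leq(3/4)^{(k-2)/2}|\phi|^2$. By Fourier inversion, every atom of the sum is at most
\begin{align*}
\E_\xi|\phi(\xi)|^k&\leq\int_0^\infty ks\,e^{-ks^2/2}\Big(6\sigma s+\frac1m\Big)\,ds+\Big(\frac34\Big)^{(k-2)/2}\sigma\\
&=O\Big(\frac{\sigma}{\sqrt k}\Big)+\frac1m .
\end{align*}
Letting $m\to\infty$ completes the proof.
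\end{proof}

\end{document}
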